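\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}
\usepackage{xcolor}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Cubic degeneration and Poisson structures on four-manifolds]{Cubic degeneration and the existence of \\ Poisson structures on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

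\begin{abstract}
We prove that every closed orientable four-manifold carries a nowhere vanishing Poisson structure which is symplectic away from a connected hypersurface and has the local form $\partial_x\wedge\partial_y+z^3\partial_z\wedge\partial_w$ along it. These structures come from symplectic forms on the hypersurface algebroids studied by Bischoff and Witte. More precisely, a closed four-manifold admits such a form, of any given odd order at least three, if and only if its second Stiefel--Whitney class has an integral lift. The cohomological obstructions to log-symplectic and $b^k$-symplectic structures therefore disappear, and the four-sphere shows that no order lower than three will do. Our hypersurfaces are not mapping tori, which answers a question of Bischoff and Witte. The main ingredient is an explicit structure on $S^1\times D^3$ which turns an open book into a transversely affine foliation without changing the ambient manifold. In dimension six, the same construction gives existence after surgery on a single circle.
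\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Many closed manifolds have no symplectic form, and a basic problem in Poisson geometry is to find out how little must be given up in order to obtain one. The smallest concession is to let the Poisson bivector drop rank by two along a hypersurface $W\subset M$, with its Pfaffian vanishing there to a fixed finite order. Order one gives log-symplectic structures \cite{GMP14}, and Scott's $b^k$-symplectic structures \cite{Sco16} are their higher order analogues. Both classes are strongly obstructed. The foliation of $W$ is defined by a closed $1$-form, and this forces $W$ to be a mapping torus and, when $\dim M\geq 4$, forces $H^2(M;\rr)\neq 0$ \cite{MOT14}. Thus $S^4$ and $S^1\times S^3$ carry neither kind of structure. Further obstructions are known: for instance, $\cc P^2\#\cc P^2$ is not log-symplectic \cite{Cav17}.

Bischoff and Witte \cite{BW26} recently introduced a larger class, the \emph{hypersurface (HS) symplectic forms}. These live on Lie algebroids which are locally isomorphic to Scott's, but which may have holonomy along $W$. The $1$-form defining the foliation of $W$ is then closed only with respect to a flat connection. Bischoff and Witte asked whether this allows $W$ to be something other than a mapping torus \cite[Question 8.1]{BW26}. Behind their question lies a broader one: which closed manifolds carry such forms?

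In this paper, we solve this existence problem in dimension four for all odd orders greater than one. The proof rests on two ideas. The first is that a folded symplectic form can be converted into an HS symplectic form as soon as its null direction is transverse to a \emph{transversely affine} foliation of the fold. Folded forms are plentiful, and an open book of the fold supplies such a foliation away from the binding. This concentrates the whole problem in a neighbourhood $S^1\times D^3$ of one circle.

The second idea is a way to fill in this neighbourhood. A convex lattice polygon determines an open book of the torus $T^3$, with one binding circle for each primitive edge, and the binding is null-homologous because the polygon closes up. If the polygon is replaced by a spiral, which returns to \emph{twice} its starting point, then the pages form a transversely affine foliation and the binding becomes homologically non-trivial. We place this $T^3$ inside $S^1\times S^3$ so that the binding represents a generator, and then merge its components. The complement of the resulting circle is the required $S^1\times D^3$. We call it the \emph{plug}.

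This leads to our main results:
\begin{enumerate}
\item Let $k\geq 2$ be even. A closed $4$-manifold $M$ admits an HS symplectic form of order $k+1$ if and only if $w_2(M)$ has an integral lift (Theorem \ref{th:four}). In particular, \emph{every} closed orientable $4$-manifold has a Poisson structure which is symplectic away from a hypersurface, and near each point of the hypersurface is given by
\[
\partial_x\wedge\partial_y+z^3\,\partial_z\wedge\partial_w .
\]
The exponent $3$ cannot be lowered (Proposition \ref{prop:optimal}).
\item The hypersurface in (1) can be chosen connected and not a mapping torus. Such hypersurfaces occur in compact HS symplectic manifolds of every even dimension at least $4$ and every order at least $2$ (Corollary \ref{cor:question}).
\item Every closed connected orientable $6$-manifold for which $w_2$ has an integral lift becomes HS symplectic after surgery on one circle (Theorem \ref{th:six}).
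\end{enumerate}
We do not settle the existence problem for even orders, nor remove the surgery in (3).

\subsubsection*{Outline of paper}
Section \ref{sec:review} collects what we need about HS algebroids, including the obstruction coming from $w_2$. In Section \ref{sec:folded} we introduce affine folded manifolds, show that they are HS symplectic, and describe two cut-and-paste operations on them. Section \ref{sec:plug}, the core of the paper, constructs the plug. The main results are stated and proved in Section \ref{sec:existence}, and Section \ref{sec:questions} lists two open problems. Appendix \ref{app:nonor} provides the folded structures needed for non-orientable manifolds.

\subsubsection*{Relationship to the existing literature}
HS algebroids were introduced in \cite{BPW25}. Folded symplectic forms \cite{CGW00} exist on all closed orientable $4$-manifolds by Cannas da Silva \cite{CdS10}. Baykur \cite{Bay06} showed that the fold can be taken of contact type, and Breen \cite{Bre23} extended this to higher dimensions. These theorems are our starting point. Cosymplectic folds were related to log-symplectic structures in \cite{Cav17,FMM17}. The closest predecessor of Theorem \ref{th:four} is the result of Cavalcanti \cite{Cav17}, based on Etnyre--Fuller \cite{EF06}, that a closed orientable $4$-manifold becomes log-symplectic after some $S^1\times D^3$ is replaced by $D^2\times S^2$. The plug takes the place of this $D^2\times S^2$.

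Other general constructions of Poisson structures on $4$-manifolds allow zeros. Lanius \cite{Lan21} turns a convex contact fold into a scattering-symplectic structure, whose bivector vanishes on the entire fold. The Poisson structures obtained from near-symplectic forms \cite{BV17} vanish along circles, and those obtained from broken Lefschetz fibrations \cite{GSV15} have rank at most two and vanish on the critical set.

Several ingredients of our construction are classical. The form $\beta+d(s\alpha)$ is the one used by Eliashberg and Thurston \cite{ET98} to fill taut foliations. Producing affine holonomy by gluing fibrations of different degrees goes back to Hirsch \cite{Hir75}. Open books of torus bundles with binding in the fibres appear in the thesis of Van Horn-Morris \cite{VHM07}. The twist in Section \ref{sec:hopf} is that of Luttinger surgery \cite{Lut95}, and Lemma \ref{lem:handle} is a version of the usual Lefschetz handle attachment.

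\section{Review of hypersurface algebroids}\label{sec:review}
Let $W\subset M$ be a closed hypersurface. A Lie algebroid $A$ over $M$ is an \emph{HS algebroid of order $k+1$} if its anchor $\rho$ is invertible away from $W$, has corank one along $W$, and has determinant vanishing to order $k+1$ there. An \emph{HS symplectic form} is a closed non-degenerate $\omega\in\Omega^2_A$. The associated Poisson structure $Q=\rho(\omega^{-1})$ is symplectic on $M\setminus W$ and has corank two along $W$. We refer to \cite[Sections 2 and 5]{BW26} for details. Throughout the paper $S^1=\rr/\zz$.

\subsection{The local model}
We only use algebroids with linear holonomy. Let $k\geq1$, let $a$ be a closed $1$-form on a manifold $W$ of dimension $2n-1$, and let $L\to W$ be a Euclidean line bundle, with its flat metric connection. Its fibre coordinate $z$ is defined up to sign, and if $k$ is odd we assume that $L=W\times\rr$. The vector fields
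\[
v+\tfrac1k\,a(v)\,z\partial_z\quad (v\in\mathfrak X(W)),\qquad z^{k+1}\partial_z
\]
generate an HS algebroid $A_a$ of order $k+1$ on $L$. In the notation of \cite{BW26}, it is given by the splitting $\sigma=d-a/k$. Its dual is spanned by the $1$-forms on $W$ together with
\[
\tau=\frac{dz}{z^{k+1}}-\frac{a}{kz^k}.
\]

\begin{lemma}\label{lem:model}
Let $\beta$ be a closed $2$-form and $\alpha$ a $1$-form on $W$ such that $d\alpha=a\wedge\alpha$ and $\alpha\wedge\beta^{n-1}$ is nowhere zero. Then $\beta+d(z^{-k}\alpha)$ is a symplectic form on $A_a$. Near each point of $W$ there are coordinates in which its Poisson structure is
\begin{equation}\label{eq:normal}
Q=\sum_{i=1}^{n-1}\partial_{x_i}\wedge\partial_{y_i}+z^{k+1}\partial_z\wedge\partial_w .
\end{equation}
\end{lemma}
\begin{proof}
The form is closed and equals $\beta-k\,\tau\wedge\alpha$, so it is an algebroid form. Its top power $-kn\,\tau\wedge\alpha\wedge\beta^{n-1}$ is a nowhere vanishing section of $\det A_a^*$. Locally $a=dh$, so $e^{-h}\alpha$ is closed and we may write it as $-dw/k$. By Darboux's theorem $\beta=\sum dx_i\wedge dy_i$, and $(x,y,w)$ are coordinates on $W$ because $\alpha\wedge\beta^{n-1}\neq0$. After replacing $z$ by $e^{-h/k}z$, the form becomes $\sum dx_i\wedge dy_i+z^{-k-1}dz\wedge dw$.
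\end{proof}

\subsection{The characteristic class obstruction}
The next lemma adapts Klaasse's computation for the $b^k$-tangent bundles \cite{Kla20}.

\begin{lemma}\label{lem:w2}
Let $A$ be an HS algebroid of odd order which is orientable as a vector bundle. Then $w_2(A)=w_2(M)$. In particular, if $A$ is symplectic then $w_2(M)$ has an integral lift.
\end{lemma}
\begin{proof}
Let the order be $k+1$. The kernel of $\rho$ along $W$ is $\nu_W^{-k}$, where $\nu_W$ is the normal bundle \cite[Section 2.3]{BW26}. It is trivial since $k$ is even, so some section $\tau$ of $A^*$ is nowhere zero on it. Then $(\rho,\tau):A\to TM\oplus\rr$ is injective, and its cokernel is a line bundle $\mathcal L$. Hence $w_2(M)=w_2(A)+w_1(A)w_1(\mathcal L)=w_2(A)$. If $A$ is symplectic, this class is the reduction of $c_1(A)$.
\end{proof}

\section{Affine folded manifolds}\label{sec:folded}
In this section we reduce the construction of HS symplectic forms to a problem about compact symplectic manifolds with boundary, where cutting and pasting are easy. It is convenient to record a folded symplectic manifold by cutting it open along its fold.

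\begin{definition}
A \emph{folded manifold} of dimension $2n$ is a triple $(X,\omega,\iota)$, where $(X,\omega)$ is a compact, possibly disconnected, symplectic manifold and $\iota$ is a free involution of $\partial X$ which preserves both the boundary orientation and the pullback of $\omega$. We usually refer to it through the closed manifold $M=X/\iota$. Its \emph{fold} is the hypersurface $W=\partial X/\iota$, which inherits an orientation and a closed $2$-form $\beta$.
\begin{itemize}
\item It is \emph{convex} if $\omega=d\lambda$, where $\lambda$ pulls back to an $\iota$-invariant positive contact form on $\partial X$.
\item An \emph{affine structure} on it is a pair of $1$-forms $(\alpha,a)$ on $W$ such that
\[
da=0,\qquad d\alpha=a\wedge\alpha,\qquad \alpha\wedge\beta^{n-1}>0 .
\]
\end{itemize}
\end{definition}

The first two equations say that $\ker\alpha$ is a transversely affine foliation. We will repeatedly use the coisotropic neighbourhood theorem: the germ of a symplectic manifold along its boundary is determined by the boundary orientation and the pullback of the symplectic form.

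\begin{proposition}[Singularization]\label{prop:sing}
Let $M=X/\iota$ be an affine folded manifold and let $k\geq2$ be even. Then $M$ has an HS symplectic form of order $k+1$ whose hypersurface is the fold $W$ and whose local form is \eqref{eq:normal}. If $\omega$ is exact on $X$, then this form is exact on $M\setminus W$.
\end{proposition}
\begin{proof}
Pull $\alpha$ and $\beta$ back to $\rr\times\partial X$, and let $s$ be the coordinate on $\rr$. Since $\alpha\wedge d\alpha=0$, we have
\begin{equation}\label{eq:cylinder}
\big(\beta+d(s\alpha)\big)^n=n\,ds\wedge\alpha\wedge\beta^{n-1}>0
\end{equation}
for all $s$. A collar of $\partial X$ is therefore symplectomorphic to $(-\epsilon,0]\times\partial X$ with this form, and we may attach $[0,\infty)\times\partial X$ to obtain a symplectic manifold $\widehat X$ which deformation retracts to $X$. Let $L\to W$ be the line bundle whose unit sphere bundle is $\partial X\to W$. Setting $s=z^{-k}$ identifies $L\setminus W$ with $(0,\infty)\times\partial X$. The union $\widehat X\cup L$ is diffeomorphic to $M$, and Lemma \ref{lem:model} applies near $W$.
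\end{proof}

\subsection{Bindings}
On $\cc$, with coordinate $\zeta$, write $r=\pi|\zeta|^2$ and $\theta=\arg(\zeta)/2\pi\in S^1$, so that the area form is $dr\wedge d\theta$.

\begin{example}[The folded sphere]
Let $\sph_\delta$ consist of two copies of the disc $\{r\leq\delta\}$, with $\iota$ the identity map between their boundaries. It is a $2$-sphere folded along the equator. For any symplectic manifold $U$, the product $U\times\sph_\delta$ has the affine structure $(\alpha,a)=(d\theta,0)$.
\end{example}

From now on we allow an affine folded manifold $M$ to have boundary. We require a neighbourhood of $\partial M$ to be identified, with all of its structure, with $U\times\sph_\delta$, where $U$ is a symplectic collar of a closed manifold $\partial U$. Two such manifolds with the same $\delta$ can be glued along any orientation-reversing diffeomorphism $\partial U\to\partial U'$ which matches the pullbacks of the symplectic forms. In dimension four $\partial U$ is a union of circles, and the matching condition is empty.

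\begin{definition}
Let $B\subset W$ be a closed connected submanifold of codimension two, and suppose that an affine structure is given on $W\setminus B$. We call $B$ a \emph{standard binding} if a neighbourhood of its preimage in $X$ is symplectomorphic to two copies of a neighbourhood of $\{0\}\times B\times\{0\}$ in
\begin{equation}\label{eq:chart}
\{r\leq h_0(u)\}\subset\big(I\times B\times\cc,\ \Omega+dr\wedge d\theta\big),
\end{equation}
in such a way that $\iota$ is the identity between the two copies of the boundary and $(\alpha,a)=(d\theta,0)$. Here $I$ is an interval around $0$ with coordinate $u$, the form $\Omega$ on $I\times B$ is symplectic, and $h_0$ is a function with $h_0(0)=0$ and $h_0'<0$. The same definition applies to several disjoint bindings.
\end{definition}

\begin{lemma}[Removing a binding]\label{lem:remove}
Let $B$ be a standard binding, and let $M^\circ$ be the complement of an open tubular neighbourhood $B\times\mathring D^3$ of $B$ in $M$. For some $\epsilon>0$ and all small $\delta>0$, the manifold $M^\circ$ is affine folded, with boundary collar $U\times\sph_\delta$ where $U=((-2\epsilon,-\epsilon]\times B,\Omega)$. It is the quotient of a subset $X^\circ\subset X$. Its fold is the complement of a tubular neighbourhood of $B$ in $W$, with the given affine structure.
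\end{lemma}
\begin{proof}
Choose $\epsilon$ so that the chart contains the part of \eqref{eq:chart} where $u\geq-3\epsilon$, and let $\delta<h_0(-\epsilon)$. The two copies of the part where $u>-\epsilon$ glue to $B\times\mathring D^3$, and we delete them. On $[-3\epsilon,-\epsilon]$, replace $h_0$ by a function $h$ with $0<h\leq h_0$ which equals $h_0$ near $-3\epsilon$ and equals $\delta$ on $[-2\epsilon,-\epsilon]$. This only rescales the discs in the $\cc$ direction, so it affects neither the diffeomorphism type nor $\theta$. The form $d\theta$ is still an affine structure on the new fold $\{r=h(u)\}$, because
\[
d(r-h(u))\wedge d\theta\wedge(\Omega+dr\wedge d\theta)^{n-1}=dr\wedge d\theta\wedge\Omega^{n-1}>0.\qedhere
\]
\end{proof}

Standard bindings arise from open books. By Giroux \cite{Gir02}, every closed cooriented contact manifold $W$ is supported by an open book $\theta:W\setminus B\to S^1$ with Weinstein pages. After an isotopy, a supported contact structure has a contact form $\lambda_W$ such that $d\theta\wedge(d\lambda_W)^{n-1}>0$ on $W\setminus B$, and such that near $B$
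\begin{equation}\label{eq:giroux}
\lambda_W=h_1(r)\lambda_B+h_2(r)\,d\theta,\qquad h_1>0,\quad h_1'<0,\quad h_2(0)=0,\quad h_2'>0,
\end{equation}
where $\lambda_B$ is a contact form on $B$. See \cite[Proposition 2 and Remark 3]{DGZ14}.

\begin{lemma}\label{lem:openbook}
Let $M$ be a convex folded manifold, and take a supporting open book of $W$ whose binding $B$ is connected. Assume that $W$ is two-sided along $B$. After isotoping the open book and enlarging $X$ inside its completion, $(d\theta,0)$ is an affine structure on $W\setminus B$ and $B$ is a standard binding. In both copies of the chart $\lambda=(c+u)\lambda_B+r\,d\theta$, where $c>0$ is a constant.
\end{lemma}
\begin{proof}
Multiply $\lambda_W$ by a large constant and enlarge $X$ so that $\lambda$ restricts to the pullback of $\lambda_W$ on $\partial X$. Then $(d\theta,0)$ is an affine structure on $W\setminus B$, and $\lambda=e^t\lambda_W$ on a collar $\{t\leq0\}$. Put $c=h_1(0)$. Near each of the two lifts of $B$, use $u=e^th_1(r)-c$ and $e^th_2(r)$ as coordinates in place of $t$ and $r$. By \eqref{eq:giroux} this is a smooth change of coordinates. It brings $\lambda$ to the stated form and $X$ to the form \eqref{eq:chart}, with $h_0(u)=h_2(h_1^{-1}(c+u))$.
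\end{proof}

\subsection{Surgery along a circle in a leaf}

\begin{lemma}\label{lem:handle}
Let $M$ be an affine folded $4$-manifold and let $c$ be an embedded circle in the interior of $W$, along which $W$ is two-sided. Suppose that $(\alpha,a)=(dt,0)$ near $c$, where $t$ is a function vanishing on $c$. Then the result of surgery on $c\subset M$, for a suitable framing, is an affine folded manifold. The structure is unchanged outside an arbitrarily small neighbourhood of $c$, and the fold changes by a Dehn surgery on $c$.
\end{lemma}
\begin{proof}
On $\cc^2$, with its standard form $\omega_0$, write $z_1z_2=v+it$ and $\mu=|z_1|^2-|z_2|^2$. For a function $h:\rr^2\to\rr$ with $h(0,0)\neq0$, let
\[
X_h=\{v\leq h(\mu,t)\}.
\]
The Hamiltonian flow of $\mu$ preserves $z_1z_2$, so $d\mu\wedge dt\wedge\omega_0=0$. Hence
\[
d\big(v-h(\mu,t)\big)\wedge dt\wedge\omega_0=dv\wedge dt\wedge\omega_0 ,
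\]
which is positive away from the origin because $z_1z_2$ is a holomorphic submersion there. So $\partial X_h$ is smooth and $dt\wedge\omega_0>0$ on it, for every such $h$.

Consider the constant function $h=-1$ and the circle $c_0=\{\mu=0,\ z_1z_2=-1\}$ in $\partial X_{-1}$. Near both $c$ and $c_0$, the kernel of the $2$-form is transverse to the level sets of $t$. Flowing along it identifies a neighbourhood of the circle with the product of an annulus and a $t$-interval, in such a way that the $2$-form is pulled back from the annulus. Any two area forms on an annulus are isomorphic near the core. We thus obtain an identification of $(W,\beta,t)$ near $c$ with $(\partial X_{-1},\omega_0,t)$ near $c_0$, and it preserves orientations. It extends to a symplectomorphism from a neighbourhood in $X$ of either lift of $c$ to a neighbourhood $O$ of $c_0$ in $X_{-1}$.

Now choose $h\geq-1$ equal to $1$ near $(0,0)$ and to $-1$ outside a small disc. Since $(\mu,v,t):\cc^2\to\rr^3$ is proper, the closure of $X_h\setminus X_{-1}$ is compact, and for a small enough disc it meets $X_{-1}$ inside $O$. Replace both copies of $O$ by $O\cup(X_h\setminus X_{-1})$. Extend $\iota$ as the identity between the two new pieces of boundary, and extend the affine structure by $(dt,0)$.

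It remains to identify the topology. As $s$ runs from $0$ to $1$, the domains defined by the functions $-1+s(h+1)$ move by a compactly supported isotopy, except at $s=1/2$, when the boundary crosses the origin. There $v$ has a non-degenerate critical point of index two, whose descending disc $\{\mu=0,\ z_1z_2\in[-1,0]\}$ is bounded by $c_0$. So we have attached a $2$-handle to $X$ along each lift of $c$, with the same framing. In the quotient the two handles form $D^2\times S^2$, and it replaces a neighbourhood $S^1\times D^3$ of $c$.
\end{proof}

\section{The plug}\label{sec:plug}
The purpose of this section is to prove the following result.

\begin{theorem}\label{th:plug}
For every $\delta>0$, the manifold $Z=S^1\times D^3$ is an affine folded manifold with connected fold. Its boundary collar is $U\times\sph_\delta$, where $U$ is an annulus, and the resulting identification of $\partial Z$ with $S^1\times S^2$ is the standard one.
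\end{theorem}

Multiplying the symplectic form by a positive constant rescales $\delta$, so it is enough to treat one small value of $\delta$.

\subsection{A folded Hopf surface}\label{sec:hopf}
Consider the primitive integer vectors
\[
\nu_1=(1,1),\qquad\nu_2=(-2,1),\qquad\nu_3=(1,-3).
\]
They satisfy $5\nu_1+4\nu_2+3\nu_3=0$, and they are the outward normals of a triangle, in counterclockwise order. Round off its corners to obtain a smooth convex domain $\Delta\subset\rr^2$. Read counterclockwise, $\partial\Delta$ consists of arcs
\[
E_1,\ R_1,\ E_2,\ R_2,\ E_3,\ R_3 .
\]
Here $E_j$ is a segment with normal $\nu_j$. Along the rounded corner $R_j$, the normal is a non-negative combination of $\nu_j$ and $\nu_{j+1}$, where $\nu_4=\nu_1$.

Let $X$ be two copies of $\Delta\times T^2$, with coordinates $(p,q)$ and $\omega=dp_1\wedge dq_1+dp_2\wedge dq_2$. Let $\iota$ send the boundary of the first copy to that of the second by
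\[
(p,q_1,q_2)\mapsto(p,\ q_1+\kappa(p),\ q_2),
\]
where $\kappa:\partial\Delta\to S^1$ has degree one and vanishes near each $E_j$. This map preserves the orientation. It also preserves the pullback of $\omega$, since $dp_1\wedge d\kappa=0$ on the curve $\partial\Delta$. The folded manifold $N=X/\iota$ is a principal $T^2$-bundle over $S^2$, namely the product of the Hopf bundle with a circle. Thus $N\cong S^3\times S^1$, and
\begin{equation}\label{eq:q2}
q_2:N\to S^1\quad\text{induces an isomorphism on }\pi_1 .
\end{equation}
We identify the fold with $\partial\Delta\times T^2$ using the first copy. At a point where $\Delta$ has outward normal $\nu$, the kernel of $\beta$ is spanned by $\nu\cdot\partial_q$, and
\begin{equation}\label{eq:positive}
\alpha\wedge\beta>0\iff\alpha(\nu\cdot\partial_q)>0 .
\end{equation}

\subsection{The spiral}
Consider the lattice points
\[
m_0=(1,0),\qquad m_1=(0,1),\qquad m_2=(-1,-1),\qquad m_3=(2,0).
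\]
They have three properties:
\begin{enumerate}
\item $m_j-m_{j-1}$ is the rotation of $\nu_j$ by $+\pi/2$;
\item the integers $b_j=\langle m_{j-1},\nu_j\rangle=\langle m_j,\nu_j\rangle$ are positive, namely $1,1,2$;
\item $m_3=2m_0$.
\end{enumerate}

\begin{lemma}\label{lem:spiral}
The fold of $N$ has an affine structure on the complement of three standard bindings $B_1,B_2,B_3$, where $B_j$ is a circle of direction $\nu_j$ in a torus over $E_j$. Over $\partial\Delta\setminus R_3$ it has the form $(d\vartheta,0)$, for a circle-valued map $\vartheta$ which agrees with the coordinate $\theta$ in each binding chart.
\end{lemma}
\begin{proof}
Over $R_j$, for $j=1,2$, put $\vartheta=\langle m_j,q\rangle$. Condition \eqref{eq:positive} holds because $m_j$ pairs positively with both $\nu_j$ and $\nu_{j+1}$. Over $R_3$ put
\[
\alpha=f\,dq_1,\qquad a=d\log f,
\]
where $f$ is a positive function on $R_3$ which equals $2$ near $E_3$ and $1$ near $E_1$. Then $d\alpha=a\wedge\alpha$, and \eqref{eq:positive} holds because $\nu_3$ and $\nu_1$ have positive first entries. At the two ends of $R_3$ we have $a=0$, and $\alpha$ equals $d\langle m_3,q\rangle$ and $d\langle m_0,q\rangle$ respectively.

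It remains to pass from $\langle m_{j-1},q\rangle$ to $\langle m_j,q\rangle$ over $E_j$. Apply an element of $\mathrm{SL}(2,\zz)$ to $q$ and its inverse transpose to $p$, and translate $p$, so that $\nu_j=(1,0)$ and $p=0$ is an interior point of $E_j$. Near this point $\Delta=\{p_1\leq0\}$, and $p_2$ increases counterclockwise along $E_j$. By (1) and (2),
\[
m_{j-1}=(b,l),\qquad m_j=(b,l+1),
\]
where $b=b_j>0$ and $l\in\zz$. Consider the annulus $E_j\times S^1$, with coordinates $(p_2,q_2)$, punctured at $(0,0)$. Its final boundary circle is homologous to the initial one plus a small counterclockwise loop around the puncture. Hence there is a smooth map $\eta$ from the punctured annulus to $S^1$ which equals $lq_2$ near the initial circle, $(l+1)q_2$ near the final circle, and $\arg(p_2+iq_2)/2\pi$ near the puncture. Put
\[
B_j=\{p=0,\ q_2=0\},\qquad\vartheta=bq_1+\eta(p_2,q_2).
\]
This has the required values at the ends of $E_j$, and \eqref{eq:positive} holds since $d\vartheta(\partial_{q_1})=b>0$.

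Near $B_j$ introduce the coordinates $\zeta=e^{2\pi ibq_1}(p_2+iq_2)$ and $u=p_1-br$, where $r=\pi|\zeta|^2$ as before. Then $\theta=\vartheta$ and $dp_2\wedge dq_2=dr\wedge(d\theta-b\,dq_1)$. Therefore
\begin{equation}\label{eq:toricchart}
\omega=du\wedge dq_1+dr\wedge d\theta,\qquad\{p_1\leq0\}=\{r\leq-u/b\}.
\end{equation}
Since $\kappa$ vanishes near $E_j$, this shows that $B_j$ is a standard binding.
\end{proof}

\subsection{Merging the bindings}
Remove the three bindings by Lemma \ref{lem:remove}, using the same small $\delta$ for each, and call the result $N^\circ$. Let $\Sigma$ be a sphere with four holes, equipped with any area form, and label its boundary circles $B_0,B_1,B_2,B_3$. Glue $\Sigma\times\sph_\delta$ to $N^\circ$ along $B_j\times\sph_\delta$ for $j=1,2,3$. We obtain an affine folded manifold with boundary $B_0\times\sph_\delta$, whose fold is connected and two-sided. The map $\vartheta$ extends over the new part $\Sigma\times S^1$ of the fold as the projection $\theta$.

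Let $Y$ be the part of the fold of $N^\circ$ lying over $E_1\cup R_1\cup E_2\cup R_2\cup E_3$. It is a compact connected $3$-manifold bounded by five tori. The map $\vartheta:Y\to S^1$ is a submersion on both $Y$ and $\partial Y$, so it is a fibre bundle. It has degree one on an equator of $\sph_\delta$, so its fibres are connected. The fibre over $\theta$ contains the circles $B_j\times\{\theta\}$ in its boundary.

Choose disjoint properly embedded arcs $\gamma_1,\gamma_2\subset\Sigma$, with $\gamma_j$ running from $B_j$ to $B_{j+1}$, and choose distinct $\theta_1,\theta_2\in S^1$. Close up $\gamma_j\times\{\theta_j\}$ by an arc in the fibre $\vartheta^{-1}(\theta_j)\subset Y$. This gives two disjoint smoothly embedded circles $c_1,c_2$ in the fold. Lemma \ref{lem:handle} applies to $c_j$ with $t=\vartheta-\theta_j$. Let $Z$ be the affine folded manifold obtained by the two surgeries. Its fold is connected and its boundary is $B_0\times\sph_\delta$.

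\begin{proof}[Proof of Theorem \ref{th:plug}]
Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ \cite{LP72}, so it suffices to show that $Z$ is diffeomorphic to $S^1\times D^3$.

Attach $\Sigma\times D^3$ to $N\times[0,1]$ along the neighbourhoods $B_j\times D^3\subset N\times\{1\}$, for $j=1,2,3$. The upper boundary of this $5$-dimensional cobordism is
\[
N^\circ\cup(\Sigma\times S^2)\cup(B_0\times D^3).
\]
Next attach two $2$-handles along $c_1$ and $c_2$, with the framings used for the surgeries. The result is a cobordism $V$ from $N$ to $Z\cup(B_0\times D^3)$.

The surface $\Sigma$ is obtained from a collar of $B_1\cup B_2\cup B_3$ by attaching two $1$-handles with cores $\gamma_1,\gamma_2$. Let $\gamma_1^*,\gamma_2^*$ be their cocores. Attaching $\Sigma\times D^3$ therefore amounts to attaching two $5$-dimensional $1$-handles, with belt spheres $\partial(\gamma_j^*\times D^3)$. The circle $c_i$ meets the $i$-th belt sphere transversely in one point and misses the other one. So the $2$-handles cancel the $1$-handles, whatever their framings, and $V$ is a product cobordism. In particular,
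\[
Z\cup(B_0\times D^3)\cong S^3\times S^1 .
\]

By \eqref{eq:toricchart}, the annulus $U$ in the collar at $B_j$ has area form $du\wedge dq_1$, with $u$ increasing towards the boundary. So it induces on $B_j$ the orientation given by $\nu_j$, and $\Sigma$ induces the opposite one, for each $j=1,2,3$. The surface $\Sigma\times\{0\}$ thus shows that $B_0$ is homologous in $V$ to $B_1+B_2+B_3$, with $B_j$ oriented by $\nu_j$. Now
\begin{equation}\label{eq:sum}
\nu_1+\nu_2+\nu_3=(0,-1).
\end{equation}
By \eqref{eq:q2}, the circle $B_0$ generates $H_1(V)\cong\zz$, and hence it generates the fundamental group of $Z\cup(B_0\times D^3)$. Homotopic embedded circles in a $4$-manifold are isotopic. So $B_0$ is isotopic to $\{pt\}\times S^1\subset S^3\times S^1$, and $Z\cong D^3\times S^1$.
\end{proof}

\begin{remark}
Up to a rotation, the sum \eqref{eq:sum} is $m_3-m_0$. It would vanish if the spiral closed up, that is, if we took $f$ constant. The holonomy of $a$ is thus what allows the binding to be a generator.
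\end{remark}

\subsection{The fold of the plug}
Let $W_Z$ be the fold of $Z$. Its boundary is a torus $T$, whose fundamental group is generated by $\ell=S^1\times\{pt\}$ and the equator $e$ of $\sph_\delta$.

\begin{lemma}\label{lem:foldplug}
The map $\pi_1(T)\to\pi_1(W_Z)$ is injective, and $e$ vanishes in $H_1(W_Z;\rr)$.
\end{lemma}
\begin{proof}
In $H_1(Z)\cong\zz$ the class of $\ell$ is a generator and that of $e$ is zero. Since $W_Z$ is a compact oriented $3$-manifold with boundary $T$, the kernel of $H_1(T;\rr)\to H_1(W_Z;\rr)$ is a line, and it must be spanned by $e$. For the same reason, an element of the kernel on $\pi_1$ is a power $e^i$. On the universal cover of $W_Z$ we have $a=dh$, and $\exp(-h)\alpha$ is closed, hence exact. As $\alpha$ is positive along $e$, this exact form has non-zero integral over a lift of $e^i$ when $i\neq0$. So the lift is not closed.
\end{proof}

\section{Existence of HS symplectic forms}\label{sec:existence}
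We now come to the main results.

\begin{theorem}[Existence: dimension four]\label{th:four}
Let $M$ be a closed connected $4$-manifold and let $k\geq2$ be even. Then $M$ admits an HS symplectic form of order $k+1$ if and only if $w_2(M)$ has an integral lift. In particular, it admits one whenever it is orientable. When such a form exists, it can be chosen so that:
\begin{enumerate}
\item near each point of the hypersurface $W$, the Poisson structure is $\partial_x\wedge\partial_y+z^{k+1}\partial_z\wedge\partial_w$ in suitable coordinates;
\item the symplectic form on $M\setminus W$ is exact;
\item $W$ is connected, and no surjective homomorphism $\pi_1(W)\to\zz$ has finitely generated kernel. In particular, $W$ is not a mapping torus.
\end{enumerate}
\end{theorem}

For example, $S^4$, $S^1\times S^3$, $\cc P^2\#\cc P^2$ and $\rr P^4$ are HS symplectic of order three, while $\rr P^2\times\rr P^2$ is not.

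\begin{theorem}[Existence: dimension six]\label{th:six}
Let $M$ be a closed connected orientable $6$-manifold such that $w_2(M)$ has an integral lift, and let $k\geq2$ be even. Then some manifold obtained from $M$ by surgery on one circle admits an HS symplectic form of order $k+1$. If $M$ is simply connected, this manifold is $M\#(S^2\times S^4)$.
\end{theorem}

The next result answers \cite[Question 8.1]{BW26}. Its range is complete, since $W$ is always a mapping torus when $n=1$ or $k=0$.

\begin{corollary}\label{cor:question}
For all $n\geq2$ and $k\geq1$ there is a closed $2n$-manifold with an HS symplectic form of order $k+1$ whose hypersurface is connected and is not a mapping torus.
\end{corollary}

Finally, order three is the lowest order at which every orientable $4$-manifold can be reached, even among Poisson structures which do not come from HS algebroids.

\begin{proposition}[Optimality]\label{prop:optimal}
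Let $Q$ be a nowhere vanishing Poisson structure on a closed $4$-manifold $M$ such that $Q\wedge Q$ vanishes exactly along a hypersurface, to constant order $m$. If $m=1$ then $H^2(M;\rr)\neq0$, and if $m$ is even then $M$ is almost complex. Hence for $M=S^4$ the order is odd and at least three.
\end{proposition}

\subsection{Proofs in dimension four}
We start from the following input.

\begin{proposition}\label{prop:convex}
Let $M$ be a closed connected manifold such that $w_2(M)$ has an integral lift. Suppose that $M$ has dimension four, or that it is orientable of dimension six. Then $M$ is a convex folded manifold with connected fold.
\end{proposition}
\begin{proof}
If $M$ is orientable, the hypothesis on $w_2$ means, in these dimensions, that $M$ is stably almost complex. By \cite[Theorem 5.1]{Bay06} in dimension four and \cite[Theorem 1.6]{Bre23} in general, $M$ is then the union of two Weinstein domains, one with its orientation reversed, which induce the same contact structure on their common boundary. Enlarging them inside their completions makes the contact forms agree. The fold is connected because a connected Weinstein domain of dimension at least four has connected boundary. The non-orientable case is proved in Appendix \ref{app:nonor}.
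\end{proof}

\begin{proof}[Proof of Theorem \ref{th:four}]
The condition on $w_2$ is necessary by Lemma \ref{lem:w2}, and it is classical that it holds for orientable $4$-manifolds. Suppose that it holds. By Proposition \ref{prop:convex}, $M$ is convex folded with a connected fold $W_0$. Choose a supporting open book of $W_0$. After positive stabilizations, its binding $B$ is connected and its page $F$ has positive genus. The circle $B$ is null-homologous in $W_0$, so $W_0$ is two-sided along it.

By Lemmas \ref{lem:openbook} and \ref{lem:remove}, the manifold $M^\circ=M\setminus(B\times\mathring D^3)$ is affine folded with boundary $B\times\sph_\delta$. Glue in the plug $Z$ of Theorem \ref{th:plug}. This makes
\[
M^\circ\cup Z\cong M
\]
an affine folded manifold. Proposition \ref{prop:sing} now gives an HS symplectic form of order $k+1$ which satisfies (1).

For (2), note that on any folded manifold $\omega$ can be integrated over $2$-cycles transverse to the fold. By Stokes' theorem the integral depends only on the homology class in $M$, since the terms from the two sides of the fold cancel. On $M^\circ$ the form $\omega$ has the primitive $\lambda$, which takes the same values on the two sides of the fold by Lemma \ref{lem:openbook}. So the integral vanishes on cycles in $M^\circ$. Since $H_2(Z,\partial Z)=0$, every class in $H_2(M)$ comes from $M^\circ$. Thus all periods of $\omega$ vanish, and (2) follows from Proposition \ref{prop:sing}.

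For (3), write $W=W^\circ\cup_TW_Z$, where $W^\circ$ is the complement of a tubular neighbourhood of $B$ in $W_0$. Both pieces are connected. The piece $W^\circ$ fibres over $S^1$ with fibre $F$, the curve $e$ maps to the base with degree one, and $\ell=\partial F$. As $\ell$ has infinite order in $\pi_1(F)\subset\pi_1(W^\circ)$, the group $\pi_1(T)$ injects into $\pi_1(W^\circ)$. By Lemma \ref{lem:foldplug} it also injects into $\pi_1(W_Z)$. So $\pi_1(W)$ is an amalgamated product, and it contains both $\pi_1(T)\cong\zz^2$ and the non-abelian free group $\pi_1(F)$.

Both $\ell$ and $e$ vanish in $H_1(W;\rr)$, the first because it bounds $F$ and the second by Lemma \ref{lem:foldplug}. Hence the kernel of any surjection $\pi_1(W)\to\zz$ contains $\zz^2$. By Stallings \cite{Sta62}, if such a kernel is finitely generated then it is the fundamental group of a compact surface. This surface would have to be a torus or a Klein bottle, and $\pi_1(W)$ would be solvable. This is impossible, as $\pi_1(W)$ contains $\pi_1(F)$.
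\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:question}]
Let $(W,\beta,\alpha,a)$ be the fold constructed above for $M=S^4$, and let $P=\cc P^{n-2}$ with a symplectic form $\omega_P$. The manifold $W\times P$ has the same fundamental group as $W$, so it is not a mapping torus by Theorem \ref{th:four}(3). For $k$ even, it is the hypersurface of the product $S^4\times P$.

For $k$ odd, consider $W\times P\times\rr P^1$ with the form $\beta+\omega_P+d(s\alpha)$, where $s=x+x^k$ and $x$ is the affine coordinate on $\rr P^1$. The function $s$ is a diffeomorphism of $\rr$, so the form is symplectic for $x\neq\infty$ by \eqref{eq:cylinder}. Near $x=\infty$ we have $s=z^{-k}$ for a local coordinate $z$, and Lemma \ref{lem:model} applies.
\end{proof}

\begin{remark}
A closed manifold with a $b^m$-symplectic form, for $m$ even, is symplectic \cite{GMW19}. This fails for HS symplectic forms of even order: the $4$-manifold $W\times S^1$ just constructed is not symplectic, because $W$ does not fibre over the circle \cite{FV11}.
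\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
If $m=1$ then $Q$ is log-symplectic, and the claim is the theorem of M\u arcu\c t and Osorno Torres \cite{MOT14}. If $m$ is even then $Q\wedge Q$ does not change sign across the hypersurface, so $M$ has an orientation for which $Q\wedge Q\geq0$. For any metric, the self-dual and anti-self-dual parts of $Q$ then satisfy $|Q^+|\geq|Q^-|$. Thus $Q^+$ vanishes nowhere, and it defines an almost complex structure.
\end{proof}

\subsection{Proof in dimension six}

\begin{proof}[Proof of Theorem \ref{th:six}]
By Proposition \ref{prop:convex}, $M$ is convex folded, with a connected two-sided fold. Choose a supporting open book with Weinstein pages. The page is a connected Weinstein $4$-manifold, so the binding $B$ is a connected contact $3$-manifold. By Lemmas \ref{lem:openbook} and \ref{lem:remove}, $M^\circ=M\setminus(B\times\mathring D^3)$ is affine folded with collar $U\times\sph_\delta$, where $U$ is a piece of the symplectization of $B$ with convex boundary.

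Choose a supporting open book of $B$ with connected binding $K$. Let $C$ be the cobordism obtained from $B\times[0,1]$ by attaching a $2$-handle along $K$ with the page framing. Its upper boundary $B'$ fibres over $S^1$, with fibre a closed surface $F$. By Eliashberg \cite[Theorem 1.1]{Eli04}, the symplectic form of $U$ extends over $C$ so that it is positive on these fibres. Glue $C\times\sph_\delta$ to $M^\circ$.

The characteristic flow identifies $B'$, with its $2$-form, with the mapping torus of a symplectomorphism $\psi$ of $(F,\omega_F)$. Let $\widetilde Z=\rr\times D^3$ be the universal cover of the plug, and let $\zz$ act on $F\times\widetilde Z$ by $\psi$ and by deck transformations. The quotient is an affine folded manifold. Its symplectic form is $\omega_F$ plus that of the plug, and its affine structure is pulled back from the plug. It is the pullback of $B'\to S^1$ along the projection $S^1\times D^3\to S^1$, so it equals $B'\times D^3$. Its boundary is $B'\times\sph_\delta$, with the same $2$-form on $B'$ as above. Identifying the circle factor of the plug with the base of $B'$ by the appropriate orientation, we may glue it on. We obtain a closed affine folded manifold
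\[
M'=M^\circ\cup(C\times S^2)\cup(B'\times D^3),
\]
which is HS symplectic by Proposition \ref{prop:sing}. It is the upper boundary of $(M\times[0,1])\cup(C\times D^3)$. This cobordism consists of a single $2$-handle, so $M'$ is obtained from $M$ by surgery on $K$.

Suppose that $M$ is simply connected. Then $M'$ is the connected sum of $M$ with one of the two linear $S^4$-bundles over $S^2$, and the two sums are diffeomorphic unless $M$ is spin. The surface $F\subset M'$ is orientable, has trivial normal bundle, and meets the belt sphere once. So if $M$ is spin then $w_2(M')$ vanishes on a generating set of $H_2(M')$, and the bundle is the trivial one.
\end{proof}

\section{Open questions}\label{sec:questions}
In even order the orientation does not change across the hypersurface, so folded manifolds are no longer the right starting point. Proposition \ref{prop:optimal} gives a necessary condition for existence, and we have seen that the manifold need not be symplectic.

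\begin{question}
Does every closed almost complex $4$-manifold admit an HS symplectic form of order two?
\end{question}

The surgery in Theorem \ref{th:six} inserts a copy of $D^2\times S^4$, in which $S^4$ is the affine folded manifold $Z\cup(D^2\times\sph_\delta)$. Avoiding it seems to require a new plug $S^1\times D^5$, and then a further one in each higher dimension.

\begin{question}
Does every closed stably almost complex manifold of even dimension admit an HS symplectic form of order three? In particular, does $S^6$?
\end{question}

\appendix
\section{Convex folds in non-orientable four-manifolds}\label{app:nonor}
Here we prove Proposition \ref{prop:convex} for a closed connected non-orientable $4$-manifold $M$ such that $w_2(M)$ has an integral lift. We follow the strategy used in the orientable case by Etnyre--Fuller \cite{EF06} and Baykur \cite{Bay06}: first match overtwisted contact structures, and then move the handles which are not Weinstein across the fold.

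A \emph{presentation} of $M$ is a compact oriented $4$-manifold $X$ with a free orientation-preserving involution $\iota$ of $\partial X$ such that $X/\iota\cong M$. We obtain one by cutting $M$ along the zero set of a transverse section of $\det TM$. Let $D\subset X$ be a properly embedded $j$-disc with $\partial D\cap\iota(\partial D)=\emptyset$. We can then \emph{trade} $D$: remove a tubular neighbourhood of $D$, and use $\iota$ to reattach it, with the opposite orientation, as a $j$-handle along $\iota(\partial D)$. This gives another presentation of $M$, whose involution exchanges the two new copies of $D^j\times S^{3-j}$.

Choose a handle decomposition of $X$ without $4$-handles and trade the cocores of the $3$-handles. Now $X$ has only handles of index at most two, so each of its components has connected boundary. If $X$ were disconnected, it would consist of two components glued to each other, and $M$ would be orientable. So $X$ and $\partial X$ are connected. Put $W=\partial X/\iota$.

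The $b$-tangent bundle $A$ of $(M,W)$, which is the HS algebroid of order one, pulls back to $TX$. It is obtained from $TX$ by gluing with $d\iota$ and matching outward normals. So $A$ is oriented and $A|_W=TW\oplus\rr$. By Lemma \ref{lem:w2} it has a spin$^c$ structure. This gives a spin$^c$ structure $\mathfrak s$ on $X$ whose restriction to $\partial X$ is the pullback of a spin$^c$ structure $\mathfrak t$ on $W$.

\begin{definition}
A positive cooriented contact structure on the boundary of a $4$-manifold is \emph{good} if there are disjoint properly embedded discs $D_i$ such that:
\begin{itemize}
\item their boundaries form a Legendrian link $\Lambda$, and each disc induces the contact framing minus one on its boundary;
\item the complement of a tubular neighbourhood of the discs is a Weinstein domain, whose contact boundary is the Legendrian surgery on $\Lambda$.
\end{itemize}
\end{definition}

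Goodness is preserved by isotopy and by boundary connected sum. It is also preserved by attaching Weinstein $2$-handles, since the attaching link can be made disjoint from $\Lambda$.

Let $\xi_-$ be the contact structure on $S^3$ supported by the open book whose page is an annulus and whose monodromy is a left-handed Dehn twist. It is overtwisted, and its homotopy class differs from that of the standard structure by a generator of $\pi_3(S^2)$; see \cite{EF06}. The core of the page is a Legendrian unknot. Legendrian surgery on it cancels the Dehn twist and yields the boundary of the Weinstein domain $S^1\times D^3$, which is the complement of a standard disc in $D^4$. So $\xi_-$ is good on $\partial D^4$.

\begin{lemma}
The boundary $\partial X$ has a good contact structure which is pulled back from a cooriented contact structure on $W$.
\end{lemma}
\begin{proof}
Let $X_1\subset X$ be the union of the $0$- and $1$-handles. The connected sum of the standard contact structure on $\partial X_1$ with $\xi_-$ is good and overtwisted. Since $X_1$ has only one spin$^c$ structure, this contact structure induces $\mathfrak s|_{\partial X_1}$. It therefore corresponds to a unit positive spinor along $\partial X_1$, that is, to a section of an $S^3$-bundle. Such a section extends over the $2$-handles, and gives an almost complex structure on $X\setminus X_1$ which induces $\mathfrak s$.

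A $4$-dimensional almost complex cobordism with handles of index at most two and overtwisted negative boundary has a Weinstein structure with the same handles, in the given homotopy class \cite[Theorem 13.2]{CE12}. So $\partial X$ has a good contact structure $\xi$ which induces $\mathfrak s|_{\partial X}$. The structures $\xi\#\xi_-$ and $\xi\#\xi_-\#\xi_-$ are good and overtwisted, and induce the same spin$^c$ structure.

On a closed connected oriented $3$-manifold, the homotopy classes of cooriented plane fields with a given spin$^c$ structure form a single orbit of $\pi_3(S^2)=\zz$, which acts by modification in a ball \cite[Section 4]{Gom98}. Connected sum with $\xi_-$ acts as a generator. Acting by a generator on a plane field on $W$ with spin$^c$ structure $\mathfrak t$ changes its pullback to $\partial X$ by twice a generator. Hence one of $\xi\#\xi_-$ and $\xi\#\xi_-\#\xi_-$ is homotopic to the pullback of a plane field on $W$. By Eliashberg \cite{Eli89}, each homotopy class of plane fields contains exactly one isotopy class of positive overtwisted contact structures. So we may take the plane field on $W$ to be an overtwisted contact structure. Its pullback is overtwisted, and is therefore isotopic to a good contact structure.
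\end{proof}

To finish the proof of Proposition \ref{prop:convex}, take the contact structure of the lemma, with its discs $D_i$ and link $\Lambda$. After a small Legendrian isotopy, $\Lambda$ projects to an embedded Legendrian link in $W$, so that $\Lambda\cap\iota(\Lambda)=\emptyset$. Trade the discs. Removing them leaves a Weinstein domain. They are reattached along the Legendrian link $\iota(\Lambda)$, with the contact framing minus one because $\iota$ is a contactomorphism. So the new presentation is a Weinstein domain. Its boundary is the Legendrian surgery on $\Lambda\cup\iota(\Lambda)$, which is the double cover of the Legendrian surgery on the image of $\Lambda$ in $W$. The new fold is thus connected, and the boundary contact structure is pulled back from it. Enlarging the domain inside its completion makes the contact form invariant as well. \qed

\begin{thebibliography}{VHM07}

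\bibitem[Bay06]{Bay06} R.~\.I. Baykur, \emph{K\"ahler decomposition of 4-manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1239--1265.

\bibitem[BPW25]{BPW25} F.~Bischoff, \'A.~del Pino, and A.~Witte, \emph{$b^k$-algebroids and the variety of foliation jets}, arXiv:2508.20241.

\bibitem[Bre23]{Bre23} J.~Breen, \emph{Folded symplectic forms in contact topology}, arXiv:2311.16058.

\bibitem[BV17]{BV17} P.~Batakidis and R.~Vera, \emph{Poisson structures of near-symplectic manifolds and their cohomology}, arXiv:1702.03541.

\bibitem[BW26]{BW26} F.~Bischoff and A.~Witte, \emph{Polynomial degeneration and the Poisson geometry of truncated polynomials}, arXiv:2602.14341.

\bibitem[Cav17]{Cav17} G.~R. Cavalcanti, \emph{Examples and counter-examples of log-symplectic manifolds}, J. Topol. \textbf{10} (2017), 1--21.

\bibitem[CdS10]{CdS10} A.~Cannas da Silva, \emph{Fold-forms for four-folds}, J. Symplectic Geom. \textbf{8} (2010), 189--203.

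\bibitem[CE12]{CE12} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ., vol.~59, 2012.

\bibitem[CGW00]{CGW00} A.~Cannas da Silva, V.~Guillemin, and C.~Woodward, \emph{On the unfolding of folded symplectic structures}, Math. Res. Lett. \textbf{7} (2000), 35--53.

\bibitem[DGZ14]{DGZ14} M.~D\"orner, H.~Geiges, and K.~Zehmisch, \emph{Open books and the Weinstein conjecture}, Q. J. Math. \textbf{65} (2014), 869--885; numbering as in arXiv:1210.7947.

\bibitem[EF06]{EF06} J.~B. Etnyre and T.~Fuller, \emph{Realizing 4-manifolds as achiral Lefschetz fibrations}, Int. Math. Res. Not. (2006), Art. ID 70272.

\bibitem[Eli89]{Eli89} Y.~Eliashberg, \emph{Classification of overtwisted contact structures on 3-manifolds}, Invent. Math. \textbf{98} (1989), 623--637.

\bibitem[Eli04]{Eli04} Y.~Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. \textbf{8} (2004), 277--293.

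\bibitem[ET98]{ET98} Y.~Eliashberg and W.~Thurston, \emph{Confoliations}, Univ. Lecture Ser., vol.~13, Amer. Math. Soc., 1998.

\bibitem[FMM17]{FMM17} P.~Frejlich, D.~Mart\'inez Torres, and E.~Miranda, \emph{A note on the symplectic topology of $b$-manifolds}, J. Symplectic Geom. \textbf{15} (2017), 719--739.

\bibitem[FV11]{FV11} S.~Friedl and S.~Vidussi, \emph{Twisted Alexander polynomials detect fibered 3-manifolds}, Ann. of Math. \textbf{173} (2011), 1587--1643.

\bibitem[Gir02]{Gir02} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), vol.~II, 405--414.

\bibitem[GMP14]{GMP14} V.~Guillemin, E.~Miranda, and A.~R. Pires, \emph{Symplectic and Poisson geometry on $b$-manifolds}, Adv. Math. \textbf{264} (2014), 864--896.

\bibitem[GMW19]{GMW19} V.~Guillemin, E.~Miranda, and J.~Weitsman, \emph{Desingularizing $b^m$-symplectic structures}, Int. Math. Res. Not. (2019), no.~10, 2981--2998.

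\bibitem[Gom98]{Gom98} R.~E. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.

\bibitem[GSV15]{GSV15} L.~C. Garc\'ia-Naranjo, P.~Su\'arez-Serrato, and R.~Vera, \emph{Poisson structures on smooth 4-manifolds}, Lett. Math. Phys. \textbf{105} (2015), 1533--1550.

\bibitem[Hir75]{Hir75} M.~W. Hirsch, \emph{A stable analytic foliation with only exceptional minimal sets}, Dynamical Systems (Warwick, 1974), Lecture Notes in Math., vol.~468, Springer, 1975, 9--10.

\bibitem[Kla20]{Kla20} R.~L. Klaasse, \emph{Obstructions for symplectic Lie algebroids}, SIGMA \textbf{16} (2020), Paper 121.

\bibitem[Lan21]{Lan21} M.~Lanius, \emph{Symplectic, Poisson, and contact geometry on scattering manifolds}, Pacific J. Math. \textbf{310} (2021), 213--256.

\bibitem[LP72]{LP72} F.~Laudenbach and V.~Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.

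\bibitem[Lut95]{Lut95} K.~M. Luttinger, \emph{Lagrangian tori in $\rr^4$}, J. Differential Geom. \textbf{42} (1995), 220--228.

\bibitem[MOT14]{MOT14} I.~M\u arcu\c t and B.~Osorno Torres, \emph{On cohomological obstructions for the existence of log-symplectic structures}, J. Symplectic Geom. \textbf{12} (2014), 863--866.

\bibitem[Sco16]{Sco16} G.~Scott, \emph{The geometry of $b^k$ manifolds}, J. Symplectic Geom. \textbf{14} (2016), 71--95.

\bibitem[Sta62]{Sta62} J.~Stallings, \emph{On fibering certain 3-manifolds}, Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 95--100.

\bibitem[VHM07]{VHM07} J.~Van Horn-Morris, \emph{Constructions of open book decompositions}, Ph.D. thesis, University of Texas at Austin, 2007.

\end{thebibliography}
\end{document}
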